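\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[The nodal set of solutions to sublinear equations]{The nodal set of solutions to sublinear elliptic equations: rectifiability, measure estimates, and uniqueness of blow-ups}
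\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study non-trivial solutions of
\[
-\Delta u=\lambda_+(u^+)^{q-1}-\lambda_-(u^-)^{q-1}\quad\text{in }B_1\subset\R^N,
\]
with $\lambda_\pm>0$ and $1\le q<2$. Soave and Terracini proved that the singular part of the nodal set has Hausdorff dimension at most $N-2$. They left open its rectifiability, and the uniqueness of blow-ups at points of maximal vanishing order $\gamma=2/(2-q)$.

We show that: (a) the singular set is countably $(N-2)$-rectifiable, and each of its strata is rectifiable; (b) the classical Almgren frequency bounds the $(N-1)$-dimensional Minkowski content of the nodal set and the $(N-2)$-dimensional one of the singular set; (c) the blow-up is unique at every nodal point if $N=2$, and outside a set of Hausdorff dimension at most $N-3$ if $N\ge3$; (d) in every dimension, at each point of order $\gamma$ where $u$ is not $O(r^\gamma)$, the solution is asymptotic to a harmonic polynomial times $|\log r|^{\gamma/2}$.

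The proofs use a square function estimate obtained by combining the Weiss and Almgren functionals, a gradient inequality from o-minimal geometry, and a decay estimate averaged against Frostman measures.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fine structure of the zero set of solutions to
\begin{equation}\label{eq}
-\Delta u=f(u):=\lambda_+(u^+)^{q-1}-\lambda_-(u^-)^{q-1}\quad\text{in }B_1\subset\R^N,
\end{equation}
where $N\ge2$, $\lambda_\pm>0$ and $1\le q<2$. For $q=1$ we read $f(u)=\lambda_+\chi_{\{u>0\}}-\lambda_-\chi_{\{u<0\}}$, and \eqref{eq} is the unstable two-phase membrane problem.

The model for our results is the linear theory. There the singular set has dimension at most $N-2$ \cite{CF,HS} and is rectifiable \cite{Han}, and blow-ups are unique. Moreover, the frequency of the solution controls the size of the nodal and singular sets \cite{HS,HHL,NV2,HJ}. These results do not apply to \eqref{eq}, because the potential $f(u)/u$ is unbounded exactly on the set under study.

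Unique continuation for \eqref{eq} is due to N. Soave and T. Weth \cite{SW}; see also A. R\"uland \cite{Ru}. The systematic study of the nodal set was carried out by N. Soave and S. Terracini \cite{ST}. They showed that the vanishing order never exceeds
\[
\gamma:=\frac2{2-q},
\]
that the singular set has dimension at most $N-2$, and that the singular points of order less than $\gamma$ form a rectifiable set. For the points of order $\gamma$, which are \emph{all} the singular points when $q=1$, they left open both rectifiability and uniqueness of blow-ups. Later papers treat singular, nonlocal and inhomogeneous variants \cite{ST2,To,SoTo}, and problems coming from optimal control \cite{FMP}. To our knowledge the two questions have remained open, as has the finiteness of the measure of the nodal and singular sets.

The closest uniqueness results concern the one-phase problem $-\Delta u=\chi_{\{u>0\}}$. J. Andersson, H. Shahgholian and G. S. Weiss proved uniqueness of the blow-up at singular points where $u$ fails to decay quadratically. They did so for $N=2$ \cite{ASW1}, for $N=3$ \cite{ASW2}, and for $N\ge4$ at the points having a blow-up that depends on two variables \cite{ASW3}.

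Here we obtain:
\begin{itemize}
\item sharp-order volume estimates for the nodal and singular sets;
\item the rectifiability of the whole singular set and of each stratum;
\item the exact asymptotics at all points of order $\gamma$ with anomalous growth, in every dimension, also for the one-phase problem;
\item uniqueness of blow-ups everywhere in the plane, and up to a set of codimension three in general.
\end{itemize}

\subsection{Statement of the main results}

We write $S_r(x)=\pa B_r(x)$, and $B_r(E)$ for the $r$-neighborhood of a set $E$. Weak solutions belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$. We set
\[
Z(u)=\{u=0\},\qquad \Sigma(u)=\{u=|\nabla u|=0\},\qquad u_{x,r}(z)=r^{-\gamma}u(x+rz).
\]
The function $u_{x,r}$ solves the same equation as $u$. A \emph{blow-up} at $x\in Z(u)$ is a $C^1_{\rm loc}(\R^N)$ limit of $u_{x,r}/\|u_{x,r}\|_{L^2(S_1)}$ along a sequence $r\to0^+$. We use the following facts about a solution $u\not\equiv0$, taken from \cite[Theorems 1.2, 1.3, 1.6, 1.7]{ST}.
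\begin{itemize}
\item[(F1)] $u$ does not vanish on any open set, and $\dim_{\cH}\Sigma(u)\le N-2$.
\item[(F2)] The vanishing order at $x\in Z(u)$ is either an integer smaller than $\gamma$, or $\gamma$. In the first case the blow-up is unique, and is a homogeneous harmonic polynomial. In the second case every sequence of radii has a subsequence giving a blow-up, and every blow-up is non-trivial and $\gamma$-homogeneous.
\end{itemize}

\begin{theorem}[Measure estimates]\label{thm:meas}
Let $0\not\equiv u\in H^1(B_1)$ solve \eqref{eq}, and suppose that
\begin{equation}\label{freq}
\int_{B_1}|\nabla u|^2\le\Lambda\int_{S_1}u^2.
\end{equation}
There is $C=C(N,q,\lambda_\pm,\Lambda)$ such that, for all $r>0$,
\[
|B_r(Z(u))\cap B_{1/2}|\le Cr,\qquad |B_r(\Sigma(u))\cap B_{1/2}|\le Cr^2 .
\]
Moreover, $\cH^{N-1}(Z(u)\cap B_{1/2})+\cH^{N-2}(\Sigma(u)\cap B_{1/2})\le C$.
\end{theorem}

\begin{remark}
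The powers of $r$ are optimal, as homogeneous solutions of two variables show. By \cite[Theorem 1.10]{ST}, the size of $Z(u)$ cannot be bounded by the vanishing order, nor by the frequency built from $\int(|\nabla u|^2-uf(u))$. Theorem \ref{thm:meas} says that the unmodified Almgren frequency does bound it.
\end{remark}

For $0\le k\le N-2$, let $\Sigma^k(u)$ be the set of points of $\Sigma(u)$ at which no blow-up is invariant under translations along a $(k+1)$-dimensional subspace. By (F1), applied to blow-ups, $\Sigma^{N-2}(u)=\Sigma(u)$.

\begin{theorem}[Stratification]\label{thm:rect}
Let $u\not\equiv0$ solve \eqref{eq}. Each $\Sigma^k(u)$ is countably $k$-rectifiable. In particular, $\Sigma(u)$ is countably $(N-2)$-rectifiable.
\end{theorem}

We split the set of points of order $\gamma$ into two parts. The set $\cT_b(u)$ consists of those where $r^{-\gamma}\sup_{B_r(x)}|u|$ stays bounded as $r\to0^+$, and $\cT_\infty(u)$ consists of the others.

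\begin{theorem}[Logarithmic blow-ups]\label{thm:log}
Let $u\not\equiv 0$ solve \eqref{eq} and let $x\in\cT_\infty(u)$. Then $\gamma\in\N$, and there is a $\gamma$-homogeneous harmonic polynomial $p_x\not\equiv0$ such that
\[
\frac{u(x+rz)}{r^\gamma|\log r|^{\gamma/2}}\to p_x(z)\quad\text{in }C^1_{\rm loc}(\R^N)\text{ as }r\to0^+ .
\]
It satisfies $\frac\gamma2\int_{S_1}p_x\varphi=\int_{B_1}f(p_x)\varphi$ for every $\gamma$-homogeneous harmonic polynomial $\varphi$.

The same holds for $q=1$ and $\lambda_-=0$, at each $x\in\Sigma(u)$ where $r^{-2}\sup_{B_r(x)}|u|$ is unbounded.
\end{theorem}

\begin{theorem}[Homogeneous blow-ups]\label{thm:hom}
Let $u\not\equiv0$ solve \eqref{eq}. There is a set $\cX(u)\subset\cT_b(u)$, empty if $N=2$ and of Hausdorff dimension at most $N-3$ if $N\ge3$, with the following property. For every $x\in\cT_b(u)\setminus\cX(u)$ there are a $\gamma$-homogeneous solution $\Phi_x\not\equiv0$ of \eqref{eq} in $\R^N$ and $\alpha>0$ such that
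\[
u(x+z)=\Phi_x(z)+O(|z|^{\gamma+\alpha})\quad\text{as }z\to0 .
\]
\end{theorem}

Together with (F2), the last two theorems give:

\begin{corollary}[Uniqueness of blow-ups]
The blow-up is unique at every point of $Z(u)\setminus\cX(u)$.
\end{corollary}

\begin{remark}
For $N\ge3$ we do not prove uniqueness at the points of $\cX(u)$, and we know of no counterexample. Also, our constant in Theorem \ref{thm:meas} is not explicit in $\Lambda$.
\end{remark}

Theorems \ref{thm:meas} and \ref{thm:rect} follow the strategy of A. Naber and D. Valtorta \cite{NV}, with smoothed functionals as in \cite{DMSV}. The difficulty is that \eqref{eq} has no obvious bounded monotone quantity: the Weiss energy can tend to $-\infty$, and the frequency is not monotone. Proposition \ref{prop:sq} provides the substitute.

Theorem \ref{thm:log} follows the projection of $u$ onto harmonic polynomials, as in \cite{ASW2}. We replace the explicit analysis of that projection by Kurdyka's inequality \cite{Ku}.

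In Theorem \ref{thm:hom}, the idea of comparing the density with that of a cylinder and averaging over singular points goes back to L. Simon \cite{Si}. Almost everywhere uniqueness was derived from rectifiability, for the thin obstacle problem, in \cite{CSV}. Exceptional sets of higher codimension appear, for the obstacle problem, in \cite{FS}.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:pre} contains the uniform non-degeneracy and the square function estimate. Theorems \ref{thm:meas} and \ref{thm:rect} are proved in Section \ref{sec:meas}, Theorem \ref{thm:log} in Section \ref{sec:log}, and Theorem \ref{thm:hom} in Section \ref{sec:hom}.

\section{Preliminaries}\label{sec:pre}

By (F1), around any point some rescaling of a non-trivial solution satisfies \eqref{freq} for some $\Lambda$. So we assume \eqref{freq} from now on, and consider only centers $x\in B_{5/8}$. We put $r_0=1/4$ and $r_1=1/100$. Constants may depend on $N,q,\lambda_\pm,\Lambda$.

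Let $w_n$ solve $-\Delta w_n=\mu_nf(w_n)$, with $\mu_n\to\mu\ge0$ and $w_n$ bounded in $L^2$. Then a subsequence converges in $C^{1,\alpha}_{\rm loc}$ to a solution of $-\Delta w=\mu f(w)$. (For $q=1$, use that $\Delta w=0$ a.e.\ on $\{w=0\}$.) If $w\not\equiv0$, it satisfies (F1); for $\mu=0$ this is classical.

\subsection{A weighted Weiss functional}

Let $F(s)=sf(s)$, so that $F'=qf$. Let $\omega(z)=(1-|z|^2)^+$ and $\psi=\omega^2/4$, so that $\nabla\psi=-\omega z$. For $v=u_{x,r}$ we put $\dot v=z\cdot\nabla v-\gamma v=r\pa_ru_{x,r}$ and
\begin{gather*}
H=\int\omega v^2,\qquad \Gamma=\int\omega v\dot v,\qquad A=\int\omega\dot v^2,\\
D=\int\psi|\nabla v|^2,\qquad P=\int\psi F(v),\qquad W=D-\frac2qP-\gamma H .
\end{gather*}
We write $W(x,r)$ or $W(v)$, and similarly for the others. Note that $H>0$ by (F1). In this section a prime denotes $r\pa_r$. With $c_q=2/q-1>0$ and a constant $K_0$, we have
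\begin{equation}\label{ids}
H'=2\Gamma,\qquad W'=2A,\qquad \Gamma=W+c_qP,\qquad P\le K_0H^{q/2}.
\end{equation}
Indeed, testing the equation with $\psi v$ gives $D-P=\Gamma+\gamma H$. Testing with $\psi\dot v$ gives $(D-\frac2qP)'=2A+2\gamma\Gamma$. The last bound is H\"older's inequality.

We also define
\[
\cN=\frac WH,\qquad \delta=\frac AH-\frac{\Gamma^2}{H^2}=\frac1H\min_{\kappa\in\R}\int\omega\,(z\cdot\nabla v-\kappa v)^2 .
\]
Thus $\delta$ measures how far $v$ is from being homogeneous of some degree. By \eqref{ids},
\begin{equation}\label{derN}
\cN'=2\delta+\frac{2c_qP\,\Gamma}{H^2}.
\end{equation}

\subsection{Uniform non-degeneracy}

The next result is a uniform version of \cite[Theorem 1.4]{ST}.

\begin{proposition}\label{prop:unif}
For $x\in B_{5/8}$ and $r\le r_0$ we have $H\ge1/C$ and $|W|+|\Gamma|+D\le CH$.
\end{proposition}

\begin{proof}
\emph{Step 1: the scale $r_0$.} Let $u_n$ be any sequence of non-trivial solutions satisfying \eqref{freq}, and let $a_n=\|u_n\|_{L^2(S_1)}$. Up to a subsequence, $w_n=u_n/a_n$ converges weakly in $H^1(B_1)$ to some $w$ with $\|w\|_{L^2(S_1)}=1$. Take a cut-off function $\eta$ with $\eta w\not\equiv0$. Testing $-\Delta w_n=a_n^{q-2}f(w_n)$ with $\eta^2w_n$ shows that $a_n^{q-2}$ is bounded. Hence $w$ satisfies (F1). It follows by contradiction that there are $h_0,M>0$, depending only on the data, such that $H(x,r_0)\ge h_0$ and $\cN(x,r_0)\le M$.

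Where $\cN>0$ we have $\Gamma>0$, hence $\cN'\ge0$ by \eqref{derN}. Thus $\cN\le M$ on $(0,r_0]$, that is,
\begin{equation}\label{Dbound}
D\le(M+\gamma)H+\tfrac2qP .
\end{equation}

\emph{Step 2: $P/H$ is large when $H$ is small.} From $\int\operatorname{div}(\omega v^2z)=0$ we get $\int_{B_1}v^2\le C(H+D)$. We use this on $\{\omega<\eps\}$, and Ehrling's lemma on the ball $\{\omega>\eps\}$, to obtain
\[
H\le C\eps(H+D)+C_\eps P^{2/q}.
\]
For small $\eps$, \eqref{Dbound} and \eqref{ids} then give $H/P\le C\eps+C_\eps H^{1-q/2}$. So we can fix $h_1\in(0,h_0/2)$ such that $c_qP/H\ge2(M+1)$ whenever $H\le2h_1$.

\emph{Step 3: the lower bound.} Suppose that $H$ reaches the value $h_1$. Let $s_1$ be the largest radius where it does, and let $s_2>s_1$ be the next radius where $H=2h_1$. We claim that $W(s_1)\le-h_1$.

If $\Gamma(s)\le0$ for some $s\in[s_1,s_2]$, then $W(s_1)\le W(s)\le-c_qP(s)\le-h_1$. Otherwise \eqref{derN} gives $\cN'\ge2(M+1)(\log H)'$ on $[s_1,s_2]$. Hence $\cN(s_1)\le M-2(M+1)\log2\le-1$, and the claim follows again.

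For $r\le s_1$ we deduce $h_1\le-W\le\gamma H+\frac2qK_0H^{q/2}$, so $H\ge1/C$. Then $P\le CH$, and the other bounds follow from \eqref{Dbound} and \eqref{ids}.
\end{proof}

In particular $|(\log H)'|\le C$, which is a doubling property. The functions
\[
w_{x,r}:=u_{x,r}/\sqrt{H(x,r)}\quad\text{solve}\quad-\Delta w=\mu f(w),\qquad \mu=\mu(x,r):=H^{q/2-1}\le C .
\]
Therefore
\begin{equation}\label{comp}
\|w_{x,r}\|_{C^{1,1/2}(B_L)}\le C_L\quad\text{if }L\ge1\text{ and }3Lr\le r_0,\qquad\text{and}\qquad\int\omega w_{x,r}^2=1 .
\end{equation}
At a nodal point, the limits of $w_{x,r}$ as $r\to0^+$ are positive multiples of the blow-ups.

\begin{lemma}\label{lem:dich}
As $r\to0^+$, either $W(x,r)\to-\infty$ and $H(x,r)\to\infty$, or $W(x,0^+)$ is finite and $H(x,r)$ is bounded. The second case occurs exactly when $x\in\cT_b(u)$.
\end{lemma}

\begin{proof}
If $W\to-\infty$, then $H\to\infty$ because $|W|\le CH$. Let $W(x,0^+)$ be finite, and suppose that $H(x,s_n)\to\infty$ with $s_n\to0$. By \eqref{comp}, $P\ge cH^{q/2}$ for $r\le r_1$. Hence on $[s_n,2s_n]$, for large $n$, we have $\Gamma\ge cH^{q/2}$ and $A\ge\Gamma^2/H\ge cH^{q-1}\ge c$. This contradicts the convergence of $W$. The last assertion follows from \eqref{comp} and the lower bound on $H$.
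\end{proof}

\subsection{The square function estimate}

\begin{proposition}\label{prop:sq}
For every $x\in B_{5/8}$ we have $\displaystyle\int_0^{r_0}\delta(x,r)\,\frac{dr}r\le C$.
\end{proposition}

\begin{proof}
Let $K=2K_0/q$. We split $(0,r_0)$ into three sets.

On $\{\cN>0\}$ we have $\cN'\ge2\delta$. So the integral over this set is controlled by the bounded non-decreasing function $\max\{\cN,0\}$.

On $\{\cN+K\mu<0\}$ we have $\Gamma/H\le\cN+c_qK_0\mu<0$. Since $\mu'=(q-2)\mu\Gamma/H$ and $2c_qP/H\le(2-q)K\mu$, we get
\[
(\cN+K\mu)'=2\delta+\frac\Gamma H\Big(\frac{2c_qP}H-(2-q)K\mu\Big)\ge2\delta .
\]
So the integral over this set is controlled by the bounded non-decreasing function $\min\{\cN+K\mu,0\}$.

On the remaining set $|W|\le KH^{q/2}$, and hence $(1+|W|)^{2/q}\le CH$ by Proposition \ref{prop:unif}. Thus
\[
\delta\le A/H\le C(1+|W|)^{-2/q}\,W' .
\]
Since $W$ is monotone and $2/q>1$, the integral over this set is at most $C\int_\R(1+|t|)^{-2/q}dt<\infty$.
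\end{proof}

\section{Measure estimates and structure of the singular set}\label{sec:meas}

\subsection{Quantitative strata}

For $r\le r_1$ we introduce the Hilbertian seminorm
\[
[g]_{x,r}=\min_{a\in\R}\frac{\|g-au\|_{L^2(B_r(x))}}{\|u\|_{L^2(B_r(x))}} .
\]
By doubling,
\begin{equation}\label{semi}
[g]_{x,r}\le C_L[g]_{y,s}\qquad\text{if }B_r(x)\subset B_s(y)\text{ and }s\le Lr .
\end{equation}
Let $X_yu(z)=(z-y)\cdot\nabla u(z)$, and
\[
d(y,r)=[X_yu]_{y,r}^2,\qquad J(y;s,t)=\int_s^td(y,\tau)\frac{d\tau}\tau,\qquad Q_{x,r}(e)=r^2[\pa_eu]_{x,r}^2 .
\]
By \eqref{comp}, $d\le C$ and $Q_{x,r}(e)\le C|e|^2$. Also $d(y,r)\le C\delta(y,2r)$, so Proposition \ref{prop:sq} gives
\begin{equation}\label{Jbound}
J(y;0,r_1)\le E_0
\end{equation}
for a constant $E_0$. Let $\sigma_1(x,r)\le\dots\le\sigma_N(x,r)$ be the eigenvalues of the quadratic form $Q_{x,r}$. For $0\le k\le N-1$ and $\eps>0$ we define
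\[
Z^k_\eps=\{x\in Z(u)\cap B_{5/8}:\ \sigma_{k+1}(x,r)\ge\eps\text{ for all }r\le r_1\}.
\]
This set is relatively closed in $B_{5/8}$.

\begin{lemma}\label{lem:strata}
There is $\eps_0>0$, depending only on the data, such that $Z(u)\cap B_{5/8}=Z^{N-1}_{\eps_0}$ and $\Sigma(u)\cap B_{5/8}\subset Z^{N-2}_{\eps_0}$. Moreover, $\Sigma^k(u)\cap B_{5/8}\subset\bigcup_{\eps>0}Z^k_\eps$.
\end{lemma}

\begin{proof}
If there is no such $\eps_0$, then \eqref{comp} produces a solution $w\not\equiv0$ of $-\Delta w=\mu f(w)$ in $B_1$ such that $w(0)=0$ and $\pa_ew=a(e)w$ for all $e$ in a subspace $V$. Here either $V=\R^N$, or $\dim V=N-1$ and $\nabla w(0)=0$. In the first case $w\equiv0$. In the second case $V\cap B_1\subset\Sigma(w)$, contradicting (F1).

Now let $x\in Z(u)\cap B_{5/8}$ lie in no $Z^k_\eps$, so that $\sigma_{k+1}(x,s_n)\to0$ for some $s_n\to s\in[0,r_1]$. If $s=0$, some blow-up $w$ satisfies $\pa_ew=a(e)w$ on a $(k+1)$-dimensional space $V$, and homogeneity forces $a=0$. If $s>0$, then $u$ itself satisfies such a relation near $x$, and every blow-up is invariant along $V$. In both cases $x\notin\Sigma^k(u)$.
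\end{proof}

We now fix $k$ and $\eps$, write $Y=Z^k_\eps$, and allow constants to depend on $\eps$. For a measure $\nu$, let
\[
\beta_\nu^2(x,r)=\inf_L\,r^{-k-2}\int_{B_r(x)}\dist(y,L)^2\,d\nu(y),
\]
where the infimum is over affine $k$-planes.

\begin{lemma}\label{lem:beta}
If $\nu$ is a finite measure on $Y$, $x\in Y$ and $2r\le r_1$, then
\[
\beta_\nu^2(x,r)\le Cr^{-k}\int_{B_r(x)}d(y,2r)\,d\nu(y).
\]
\end{lemma}

\begin{proof}
The function $y\mapsto[X_yu]_{x,r}^2$ is a non-negative quadratic polynomial on $\R^N$, with quadratic part $r^{-2}Q_{x,r}$. Let $y_*$ be a minimum point, and let $V$ be spanned by the first $k$ eigenvectors of $Q_{x,r}$. For $y\in Y\cap B_r(x)$, by \eqref{semi},
\[
\eps r^{-2}\dist(y,y_*+V)^2\le r^{-2}Q_{x,r}(y-y_*)\le[X_yu]^2_{x,r}\le Cd(y,2r).\qedhere
\]
\end{proof}

We call $y_0,\dots,y_k$ \emph{$s$-independent} if each $y_i$, $i\ge1$, has distance at least $s$ from the affine span of $y_0,\dots,y_{i-1}$. Let $R_0=r_1/8$.

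\begin{lemma}\label{lem:prop}
For all $\rho\in(0,1/8)$ and $\eta'>0$ there is $\eta>0$ with the following property. Let $r\le R\le R_0$ and $y\in Y$. Let $y_0,\dots,y_k\in Y\cap B_r(y)$ be $\rho r$-independent, with $J(y_i;r,8R)\le\eta$. Then $J(y;\rho r/5,4R)\le\eta'$.
\end{lemma}

\begin{proof}
Write $y=\sum a_iy_i+e$, where $\sum a_i=1$, $|a_i|\le C_\rho$, and $|e|$ is the distance of $y$ from the affine span of the $y_i$. Then $X_yu=\sum a_iX_{y_i}u-e\cdot\nabla u$. By \eqref{semi}, for $r\le s\le4R$,
\[
d(y,s)\le C_\rho\sum_id(y_i,2s)+C|e|^2/s^2 .
\]
For $\rho r/5\le s\le r$ we have $d(y,s)\le C_\rho J(y;r,2r)$, again by \eqref{semi}. Hence
\[
J(y;\rho r/5,4R)\le C_\rho(\eta+|e|^2/r^2).
\]
It remains to show that, given $\tau>0$, we have $|e|<\tau r$ if $\eta$ is small.

Suppose that $|e|\ge\tau r$. The vectors $y_i-y$ then span a $(k+1)$-dimensional space $V$. Each unit vector $e'\in V$ satisfies $re'=\sum b_i(y_i-y)$ with $|b_i|\le C_{\rho,\tau}$, so that $r\pa_{e'}u=\sum b_i(X_yu-X_{y_i}u)$. Since $d(y_i,2r)\le C\eta$, for $\theta\in(0,1)$ we get
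\[
Q_{y,\theta r}(e')\le C_{\rho,\tau}\,\theta^2(1+C_\theta\eta).
\]
Choosing first $\theta$ and then $\eta$ small gives $\sigma_{k+1}(y,\theta r)<\eps$. This contradicts $y\in Y$.
\end{proof}

\subsection{The covering argument}

We use the discrete Reifenberg theorem \cite[Theorem 3.4]{NV}; see also \cite[Theorem 1.1]{Mi}. It provides $\delta_0,C_0>0$, depending only on $N$, with the following property. Let $B_{s_j}(x_j)\subset B_{2t}(x_*)$ be disjoint balls, and let $\nu$ give mass $s_j^k$ to $x_j$. If
\begin{equation}\label{reif}
\int_{B_r(x)}\int_0^r\beta_\nu^2(y,s)\frac{ds}s\,d\nu(y)\le\delta_0r^k\quad\text{for all }B_r(x)\subset B_{2t}(x_*),
\end{equation}
then $\nu(B_t(x_*))\le C_0t^k$. (For $k=0$ this is elementary, since \eqref{reif} forces the centers in $B_t(x_*)$ to be $t/4$-separated.)

\begin{lemma}\label{lem:pack}
There is $\eta'>0$ with the following property. Let $R\le R_0$, and let $B_{s_j}(x_j)$ be finitely many disjoint balls with $x_j\in Y$, $s_j\le R$ and $J(x_j;s_j,4R)\le\eta'$. If the $x_j$ lie in a ball of radius $R$, then $\sum s_j^k\le C_0R^k$.
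\end{lemma}

\begin{proof}
Let $\nu_t$ give mass $s_j^k$ to each $x_j$ with $s_j\le t$. We show that $\nu_t(B_t(x_*))\le C_0t^k$ for all $x_*$ and all $t\le R$. This is trivial for small $t$, so we may assume it for all radii up to $t/2$. Counting the balls with $s/4<s_j\le s$ by volume, we deduce that
\[
\nu_s(B_{2s}(z))\le C_1(N)s^k\quad\text{for all }z\text{ and all }s\le2t .
\]
Let $\nu$ be the restriction of $\nu_t$ to $B_t(x_*)$. By disjointness, $\beta_\nu(x_i,s)=0$ if $s\le s_i$, while for $s>s_i$ every $x_j\in B_s(x_i)$ has $s_j<s$. For $r\le2t$, Lemma \ref{lem:beta} and Fubini's theorem bound the left side of \eqref{reif} by
\[
C\int_0^r\int_{B_{2r}(x)}s^{-k}\nu_s(B_s(z))\,d(z,2s)\,d\nu_s(z)\frac{ds}s\le CC_1\eta'\,\nu_r(B_{2r}(x))\le CC_1^2\eta'r^k .
\]
So \eqref{reif} holds for small $\eta'$, and the induction closes.
\end{proof}

\begin{proposition}\label{prop:cover}
If $0<r_*\le R\le R_0$, the intersection of $Y$ with any ball of radius $R$ can be covered by $C(R/r_*)^k$ balls of radius $r_*$.
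\end{proposition}

\begin{proof}
Fix $r_*$. An \emph{$(E,R)$-set} is a subset of $Y$, contained in a ball of radius $R$, on which $J(\cdot\,;0,8R)\le E$. Let $m(E)$ be the least constant such that every $(E,R)$-set with $r_*\le R\le R_0$ can be covered by at most $m(E)(R/r_*)^k$ balls of radius $r_*$. It is finite, and it vanishes for $E<0$. By \eqref{Jbound}, we have to bound $m(E_0)$ independently of $r_*$.

Let $\rho\in(0,1/8)$, to be chosen. Take $\eta'$ from Lemma \ref{lem:pack} and then $\eta$ from Lemma \ref{lem:prop}. Let $U$ be an $(E,R)$-set. For $y\in U$ put
\[
\Pi(y,r)=\{z\in U\cap B_r(y):\ J(z;\rho r,8R)\le\eta\}.
\]
Let $r(y)$ be the largest $r\in\{R,\rho R,\rho^2R,\dots\}$ such that either $\rho^2r<r_*$, or $\Pi(y,r)$ contains no $k+1$ points that are $\rho r$-independent. Then $r(y)\ge r_*$. If $r(y)<R$, Lemma \ref{lem:prop} at radius $r(y)/\rho$ gives $J(y;r(y)/5,4R)\le\eta'$.

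By Vitali's lemma, $U$ is covered by finitely many balls $B_{r(x_j)}(x_j)$, $x_j\in U$, such that the balls $B_{r(x_j)/5}(x_j)$ are disjoint. At most $C(N)$ of them have $r(x_j)=R$, and Lemma \ref{lem:pack} applies to the others. Hence
\[
\sum_jr(x_j)^k\le C(N)R^k .
\]
Fix $j$ and let $r=r(x_j)$. If $\rho^2r<r_*$, then $B_r(x_j)$ is covered by $C_\rho$ balls of radius $r_*$. Otherwise $\Pi(x_j,r)$ lies within distance $\rho r$ of a $(k-1)$-plane, and is empty if $k=0$. So it is a union of at most $C(N)\rho^{1-k}$ many $(E,\rho r)$-sets. The other points of $U\cap B_r(x_j)$ satisfy $J(\cdot\,;0,\rho r)\le E-\eta$, so they form a union of at most $C_\rho$ many $(E-\eta,\rho^2r)$-sets. Summing over $j$,
\[
m(E)\le C(N)\rho\,m(E)+C_\rho\big(1+m(E-\eta)\big).
\]
We choose $\rho$ with $C(N)\rho\le1/2$, absorb the first term, and iterate $\lfloor E_0/\eta\rfloor+1$ times.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:meas} and \ref{thm:rect}]
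Theorem \ref{thm:meas} follows from Lemma \ref{lem:strata} and Proposition \ref{prop:cover}, with $k=N-1$ and $k=N-2$.

For Theorem \ref{thm:rect}, it suffices by Lemma \ref{lem:strata} to show that each $Y=Z^k_\eps$ is $k$-rectifiable. If $k=0$, $Y$ is finite. If $k\ge1$, let $\nu$ be the restriction of $\cH^k$ to $Y$. Proposition \ref{prop:cover} gives $\nu(B_r(x))\le Cr^k$. By Lemma \ref{lem:beta} and Fubini's theorem,
\[
\int\int_0^{R_0}\beta_\nu^2(x,r)\frac{dr}r\,d\nu(x)\le C\int J(y;0,r_1)\,d\nu(y)<\infty .
\]
By the theorem of Azzam and Tolsa \cite{AT}, a Borel set of finite $\cH^k$ measure is $k$-rectifiable if the inner integral is finite almost everywhere on it.
\end{proof}

\section{Blow-up limits at points of logarithmic growth}\label{sec:log}

Let $x\in\cT_\infty(u)$. By Lemma \ref{lem:dich}, $\mu(x,r)\to0$. So the blow-ups are harmonic, and by (F2) they are $\gamma$-homogeneous. Hence $\gamma\in\N$, and $q=2-2/\gamma$ is rational.

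Let $\cP$ be the space of $\gamma$-homogeneous harmonic polynomials, with the scalar product of $L^2(S_1)$. Let $v(t)=u_{x,e^{-t}}$, let $p(t)$ be the projection of $v(t)|_{S_1}$ onto $\cP$, and put $a=\|p\|$ and $\hat p=p/a$. Then, as $t\to\infty$,
\begin{equation}\label{oa}
a\to\infty,\qquad\|v-p\|_{C^1(B_L)}=o(a)\quad\text{for every }L .
\end{equation}
Define $G(p)=\frac1q\int_{B_1}F(p)$. This function is $q$-homogeneous, positive and $C^1$ on $\cP\setminus\{0\}$, with $\langle\nabla G(p),\varphi\rangle=\int_{B_1}f(p)\varphi$.

\begin{lemma}\label{lem:ode}
There is $\sigma>0$ such that, for large $t$,
\begin{equation}\label{ode}
\frac{dp}{dt}=a^{q-1}\big(\nabla G(\hat p)+O(a^{-\sigma})\big).
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi$ is a homogeneous harmonic polynomial of degree $\ell$, Green's formula gives
\begin{equation}\label{modes}
\frac d{dt}\int_{S_1}v\varphi=(\gamma-\ell)\int_{S_1}v\varphi+\int_{B_1}f(v)\varphi .
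\end{equation}
For harmonic $\varphi$, the last term is a linear functional of $\varphi|_{S_1}\in L^2(S_1)$, with norm at most $C\|f(v)\|_{L^2(B_1)}\le Ca^{q-1}$. In particular $|da/dt|=o(a)$, so $a(s)\le a(t)e^{|t-s|/2}$ for all $s,t\ge t_0$ if $t_0$ is large.

We integrate \eqref{modes} forward from $t_0$ for the modes $\ell>\gamma$. For the modes $\ell<\gamma$, which are $o(e^t)$, we integrate backward from $+\infty$. This gives
\[
\|v-p\|_{L^2(S_1)}\le Ce^{-t}+C\int_{t_0}^\infty e^{-|t-s|}a(s)^{q-1}ds\le Ca(t)^{q-1}.
\]
Since $|\Delta(v-p)|\le Ca^{q-1}$, the same bound holds in $L^2(B_1)$. So $\hat v=v/a$ satisfies $\|\hat v-\hat p\|_{L^2(B_1)}\le C\eps$, where $\eps=a^{q-2}$.

By the Remez inequality \cite{BG}, $|\{|\hat p|\le s\}\cap B_1|\le Cs^{1/\gamma}$. Hence the subset of $B_1$ where $|\hat p|\le\eps^{1/4}$ or $|\hat v-\hat p|\ge\eps^{1/2}$ has measure at most $C\eps^{1/(4\gamma)}$. Outside it, $|f(\hat v)-f(\hat p)|\le C\eps^{1/4}$. As $\hat v$ is bounded, $\|f(\hat v)-f(\hat p)\|_{L^1(B_1)}\le C\eps^{1/(4\gamma)}$. Now \eqref{modes} with $\ell=\gamma$ gives \eqref{ode}.
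\end{proof}

We need two results from tame geometry.
\begin{itemize}
\item[(T1)] In a semialgebraic family of bounded subsets of $\R^n$, the volume is a function of the parameter that is definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{CLR,DM}.
\item[(T2)] Let $g$ be a positive definable $C^1$ function on a bounded open set. There are $\rho>0$ and a non-increasing $\Theta\in L^1(0,\rho)$ such that $\Theta(g)|\nabla g|\ge1$ on $\{g<\rho\}$ \cite[Theorem 1]{Ku}.
\end{itemize}
In (T2), $\Theta$ is a multiple of the derivative of Kurdyka's function. By o-minimality it is monotone near $0$, and if it is non-decreasing we replace it by a constant.

Since $q$ is rational, the sets $\{(z,s):|z|<1,\ 0<s<F(p(z))\}$, $p\in\cP$, form a semialgebraic family. So $G$ is definable by (T1), and so is $\cG(p):=\frac1q\log G(p/\|p\|)$.

\begin{proof}[Proof of Theorem \ref{thm:log}]
By \eqref{ode} and Euler's identity,
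\begin{equation}\label{dera}
\frac{da}{dt}=a^{q-1}\big(qG(\hat p)+O(a^{-\sigma})\big)>0
\end{equation}
for large $t$. We may therefore use $s=\log a$ as time, and \eqref{ode} becomes
\[
\frac{d\hat p}{ds}=\nabla\cG(\hat p)+O(e^{-\sigma s}).
\]
Let $X(s)=|\nabla\cG(\hat p)|+e^{-\sigma s}$. For $C_1$ large, the bounded function $C_1e^{-2\sigma s}-\cG(\hat p(s))$ has derivative at most $-X^2/4$. Thus $\cG(\hat p(s))$ has a limit $\cG_\infty$, and
\[
E(s):=\cG_\infty-\cG(\hat p(s))+C_1e^{-2\sigma s}
\]
decreases to $0$, with $-dE/ds\ge X^2/4$.

We apply (T2) to $g=\cG_\infty-\cG$ on $\{1/2<\|p\|<2,\ g>0\}$. For large $s$, either $g(\hat p)\ge E/2$ and then $\Theta(E/2)X\ge1$, or $E\le2C_1e^{-2\sigma s}\le2C_1X^2$. In both cases
\[
\Big|\frac{d\hat p}{ds}\Big|\le CX\le-C\big(\Theta(E/2)+E^{-1/2}\big)\frac{dE}{ds}.
\]
The right side is integrable, so $\hat p$ converges to some $\hat p_\infty$.

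By \eqref{dera}, $a^{2-q}/t\to(2-q)qG(\hat p_\infty)>0$. Hence $t^{-\gamma/2}p(t)\to p_x\ne0$, and \eqref{oa} gives the stated convergence. Since $(q-1)\gamma=\gamma-2$, integrating \eqref{ode} yields $\frac\gamma2p_x=\nabla G(p_x)$.

Finally, let $q=1$ and $\lambda_-=0$. Now $f$ is bounded, and $v=o(e^t)$ on $S_1$ because $x\in\Sigma(u)$. So \eqref{modes} directly gives $|dp/dt|\le C$ and $\|v-p\|_{L^2(B_1)}\le C$. By elliptic estimates and scaling, $\|v-p\|_{C^1(B_L)}\le C_L$ for large $t$. Thus $a$ is unbounded, and the last paragraph of the proof of Lemma \ref{lem:ode} gives \eqref{ode} whenever $a$ is large. The function $G$ is still positive on $\cP\setminus\{0\}$, since each such polynomial changes sign. By \eqref{dera}, $a$ increases whenever it is large, so $a\to\infty$. The rest of the proof is unchanged.
\end{proof}

\section{Blow-up limits at points of homogeneous growth}\label{sec:hom}

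At $x\in\cT_b(u)$, the functions $u_{x,r}$ converge along subsequences to non-trivial $\gamma$-homogeneous solutions $\Phi$ of \eqref{eq}, with $W(\Phi)=W(x,0^+)$. This follows from \eqref{ids}, \eqref{comp} and Lemma \ref{lem:dich}.

Write $z=(\xi,y)\in\R^2\times\R^{N-2}$ and $\xi=\varrho e^{i\theta}$. A \emph{cylinder} is, up to a rotation, a function $\Phi=\varrho^\gamma\varphi(\theta)$, where $\varphi$ is a non-trivial $2\pi$-periodic solution of
\begin{equation}\label{circ}
\varphi''+\gamma^2\varphi+f(\varphi)=0 .
\end{equation}
From now on primes denote derivatives of functions of one variable. If $N\ge3$ and $x\in\cT_b(u)\setminus\Sigma^{N-3}(u)$, one of the limits $\Phi$ is a cylinder.

\subsection{The problem on the circle}

Let $I(V)=\int_0^{2\pi}\big((V')^2-\gamma^2V^2-\frac2qF(V)\big)d\theta$.

\begin{lemma}\label{lem:circ}
Up to translations, \eqref{circ} has countably many non-trivial $2\pi$-periodic solutions. If $\varphi$ is one of them, there are $\eps,C>0$ such that every $V\in H^2(\mathbb S^1)$ with $\|V-\varphi\|_{C^1}\le\eps$ satisfies
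\begin{equation}\label{lip}
\int_{\mathcal I}|f(V)-f(\tilde V)|\le C\|V-\tilde V\|_{L^\infty(\mathcal I)}
\end{equation}
for every interval $\mathcal I$ of length at most $2\pi$ and every bounded $\tilde V$, and
\begin{equation}\label{loj}
|I(V)-I(\varphi)|\le C\|V''+\gamma^2V+f(V)\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
The energy $(\varphi')^2+\gamma^2\varphi^2+\frac2qF(\varphi)$ is conserved. So every non-trivial solution has simple zeros, and is a translate of the solution $\varphi_b$ with $\varphi_b(0)=0$ and $\varphi_b'(0)=b$, for some $b>0$. The period of $\varphi_b$ is
\begin{equation}\label{period}
T(b)=\sum_\pm2\int_0^1\Big(\gamma^2(1-s^2)+\tfrac2q\lambda_\pm a_\pm^{q-2}(1-s^q)\Big)^{-1/2}ds,
\end{equation}
where the amplitudes $a_\pm>0$ are given by $\gamma^2a_\pm^2+\frac2q\lambda_\pm a_\pm^q=b^2$. Hence $T$ is smooth and $T'>0$. This proves the first assertion. We may assume that $\varphi=\varphi_{b_0}$, with $jT(b_0)=2\pi$ for an integer $j$.

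Let $s=\|V-\tilde V\|_{L^\infty(\mathcal I)}$. The estimate \eqref{lip} is clear if $s$ is bounded away from zero. For small $s$, we use that $f$ is monotone, so $|f(V)-f(\tilde V)|\le f(V+s)-f(V-s)$. For some $c>0$, the set $\{|V|\le c\}$ consists of a bounded number of arcs on which $|V'|\ge c$. On these arcs we change variable and use $\int_{-c}^c(f(t+s)-f(t-s))dt\le Cs$. Elsewhere $f$ is Lipschitz. This proves \eqref{lip}.

Let $g=V''+\gamma^2V+f(V)$. After a small translation, $V(0)=0$, and $b:=V'(0)$ is close to $b_0$. For any $\tilde b>0$, the difference $e=V-\varphi_{\tilde b}$ satisfies, by \eqref{lip}, on each interval $\mathcal I=[\theta_1,\theta_1+l]$,
\[
\|e'\|_{L^\infty(\mathcal I)}\le|e'(\theta_1)|+\|g\|_{L^1}+C\big(|e(\theta_1)|+l\|e'\|_{L^\infty(\mathcal I)}\big).
\]
We fix $l$ small, absorb the last term and iterate. This gives
\[
\|V-\varphi_{\tilde b}\|_{C^1([0,2\pi])}\le C\big(\|g\|_{L^1}+|b-\tilde b|\big).
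\]
Taking $\tilde b=b$ we find $|\varphi_b(2\pi)|\le C\|g\|_{L^1}$. The point $jT(b)$ is a simple zero of $\varphi_b$ close to $2\pi$, so $|jT(b)-2\pi|\le C\|g\|_{L^1}$. As $T'(b_0)>0$, we get $|b-b_0|\le C\|g\|_{L^1}$. Taking now $\tilde b=b_0$, we conclude that $e=V-\varphi$ satisfies $\|e\|_{C^1}\le C\|g\|_{L^1}$.

Finally, by \eqref{circ},
\[
I(V)-I(\varphi)=\int(e')^2-\gamma^2e^2-\tfrac2q\big(F(V)-F(\varphi)-qf(\varphi)e\big).
\]
By convexity, the last bracket lies between $0$ and $q|f(V)-f(\varphi)||e|$. So \eqref{lip} gives \eqref{loj}.
\end{proof}

\subsection{The Weiss energy near a cylinder}

\begin{proposition}\label{prop:cyl}
Let $\Phi=\varrho^\gamma\varphi(\theta)$ be a cylinder. There are $\eps,C>0$ such that every solution $v$ of \eqref{eq} in $B_5$ with $\|v-\Phi\|_{C^1(B_5)}\le\eps$ satisfies
\[
|W(v)-W(\Phi)|\le C\mathcal D,\qquad\text{where}\quad\mathcal D:=\int_{B_5}\big(\dot v^2+|\nabla_yv|^2\big).
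\]
\end{proposition}

\begin{proof}
Let $\Xi=\xi\cdot\nabla_\xi v-\gamma v=\dot v-y\cdot\nabla_yv$, so that $\int_{B_5}\Xi^2\le C\mathcal D$.

\emph{Step 1: moving the energy away from the axis.} For a weight $\zeta=\zeta(\varrho,y)$ put
\[
\mathcal W_\zeta(v)=\int\zeta\Big(|\nabla v|^2-\frac2qF(v)\Big)+\gamma\frac{\zeta_\varrho}\varrho v^2 .
\]
Then $W=\mathcal W_\psi$. Let $\chi=\chi(\varrho,y)$ be $C^{1,1}$ on $\R^N$ with support in $B_5$, and let $\tilde\chi=\gamma\chi+\frac12\varrho\chi_\varrho$. Integrating by parts in $\xi$, and using $2+q\gamma=2\gamma$, we find
\begin{align*}
\int\chi\nabla v\cdot\nabla\Xi&=-\int\tilde\chi|\nabla v|^2-\int\chi|\nabla_yv|^2,\qquad\int\chi f(v)\Xi=-\frac2q\int\tilde\chi F(v),\\
\int\Xi\nabla\chi\cdot\nabla v&=\int\frac{\chi_\varrho}\varrho\Xi^2+\Xi\nabla_y\chi\cdot\nabla_yv-\gamma\frac{\tilde\chi_\varrho}\varrho v^2 .
\end{align*}
So testing the equation with $\chi\Xi$ gives
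\[
\mathcal W_{\tilde\chi}(v)=\int\frac{\chi_\varrho}\varrho\Xi^2+\Xi\nabla_y\chi\cdot\nabla_yv-\chi|\nabla_yv|^2=O(\mathcal D).
\]
The function $\chi_0=2\int_0^1s^{2\gamma-1}\psi(s\xi,y)ds$ satisfies $\tilde\chi_0=\psi$. We take $\chi=\eta(\varrho)\chi_0$, with $\eta$ smooth, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Then $\tilde\chi=\psi-\zeta$, where $\zeta=-\frac12\varrho\eta'\chi_0$ is supported in $U_1=\{1\le\varrho\le2,\ |y|\le1\}$. Hence $W(v)=\mathcal W_\zeta(v)+O(\mathcal D)$.

Write $v=\varrho^\gamma V(\varrho,y,\theta)$, so that $\varrho V_\varrho=\varrho^{-\gamma}\Xi$. One more integration by parts in $\varrho$ gives
\[
\mathcal W_\zeta(v)=\int\zeta\varrho^{2\gamma-1}I\big(V(\varrho,y,\cdot)\big)\,d\varrho\,dy+\int\zeta\big(\varrho^{-2}\Xi^2+|\nabla_yv|^2\big).
\]
The same identities hold for $\Phi$, for which $\mathcal D=0$. Moreover, the equation for $v$ reads
\[
V_{\theta\theta}+\gamma^2V+f(V)=-\varrho^{-\gamma}\big(\varrho\,\Xi_\varrho+\gamma\Xi+\varrho^2\Delta_yv\big).
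\]
Applying \eqref{loj} on almost every circle, we obtain
\begin{equation}\label{almost}
|W(v)-W(\Phi)|\le C\mathcal D+C\int_{U_1}\big(|\nabla\dot v|^2+|\nabla\nabla_yv|^2\big).
\end{equation}

\emph{Step 2: a Caccioppoli inequality.} Let $U_2=\{1/2\le\varrho\le3,\ |y|\le2\}\subset B_4$. Let $\tilde v$ be another solution near $U_2$, and let $e=\tilde v-v$. Take a cut-off function $\eta_1(\varrho,y)$ supported in $U_2$ and equal to $1$ on $U_1$. We test the equation for $e$ with $\eta_1^2e$ and use \eqref{lip} on each circle:
\[
\int\eta_1^2|\nabla e|^2\le C\int_{U_2}e^2+C\int\eta_1^2\,\|e(\varrho,y,\cdot)\|_{L^\infty(\mathbb S^1)}^2\,d\varrho\,dy .
\]
On the circle, $\|e\|_{L^\infty}^2\le\kappa\|e_\theta\|_{L^2}^2+C_\kappa\|e\|_{L^2}^2$ for every $\kappa>0$. Hence $\int_{U_1}|\nabla e|^2\le C\int_{U_2}e^2$.

We apply this with $\tilde v=v_{0,1+t}$, and with $\tilde v$ the translate of $v$ by $t$ in a $y$-direction. Dividing by $t^2$ and letting $t\to0$, we see that the last integral in \eqref{almost} is at most $C\mathcal D$.
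\end{proof}

Let $\osc(x,r)=W(x,20r)-W(x,r)$.

\begin{lemma}\label{lem:span}
Let $K\subset\cT_b(u)\cap B_{5/8}$ be compact. Suppose that $W(\cdot,0^+)$ equals a constant $w_*$ on $K$, and that $H$ is bounded on $K\times(0,r_0]$. For each $\kappa>0$ there are $C,\bar r>0$ such that
\[
W(x,r)-w_*\le C\Big(\osc(x,r)+\sum_{i=0}^{N-2}\osc(y_i,r)\Big)
\]
whenever $r\le\bar r$, $x\in K$, and $y_0,\dots,y_{N-2}\in K\cap B_r(x)$ are $\kappa r$-independent.
\end{lemma}

\begin{proof}
Since $W'=2A$ in \eqref{ids}, we have $\int_{B_6}\dot u_{y,r}^2\le C\osc(y,r)$ for $y\in K$. For $v=u_{x,r}$ and $\bar y_i=(y_i-x)/r$, this gives
\[
\int_{B_5}|(z-\bar y_i)\cdot\nabla v-\gamma v|^2\le C\osc(y_i,r).
\]
Let $L$ be the $(N-2)$-dimensional space spanned by the vectors $y_i-y_0$. Taking differences,
\begin{equation}\label{Dosc}
\int_{B_5}\big(\dot v^2+|\nabla_Lv|^2\big)\le C_\kappa\Big(\osc(x,r)+\sum_i\osc(y_i,r)\Big).
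\end{equation}
By Dini's theorem, $W(\cdot,r)\to w_*$ uniformly on $K$. So the right side of \eqref{Dosc} tends to $0$ uniformly as $r\to0^+$.

Suppose that the lemma fails, along a sequence with $r\to0$ and $C\to\infty$. We rotate each $v$ so that $L=\{\xi=0\}$. By \eqref{comp}, the two-sided bound on $H$, and \eqref{Dosc}, a subsequence converges in $C^1(B_5)$ to a cylinder $\Phi$ with axis $L$ and $W(\Phi)=w_*$. Then Proposition \ref{prop:cyl} and \eqref{Dosc} give a contradiction.
\end{proof}

\subsection{Decay outside a set of codimension three}

Let $\cX(u)$ be the set of $x\in\cT_b(u)$ for which there is no $\alpha>0$ with
\begin{equation}\label{decay}
W(x,r)-W(x,0^+)=O(r^\alpha)\quad\text{as }r\to0^+ .
\end{equation}
This is a Borel set.

\begin{proof}[Proof of Theorem \ref{thm:hom}]
By \eqref{ids}, for $r/2\le s\le r$,
\[
\int\omega\,(u_{x,r}-u_{x,s})^2\le C\big(W(x,r)-W(x,r/2)\big).
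\]
If \eqref{decay} holds, summing over dyadic scales shows that $u_{x,r}$ converges in $L^2(B_{1/2})$ at a power rate. Interpolating with the uniform $C^1$ bound gives the stated expansion. It remains to estimate $\cX(u)$.

If $N=2$, we apply Lemma \ref{lem:span} with $K=\{x\}$ and $y_0=x$. It gives $W(x,r)-w_*\le\vartheta(W(x,20r)-w_*)$ for small $r$, with $\vartheta<1$. This implies \eqref{decay}, so $\cX(u)=\emptyset$.

Let $N\ge3$, and suppose that $\dim_\cH(\cX(u)\cap B_{5/8})>N-3$. By Theorem \ref{thm:rect}, $\Sigma^{N-3}(u)$ has dimension at most $N-3$. At the other points of $\cT_b(u)$, $W(\cdot,0^+)$ takes only countably many values, by Lemma \ref{lem:circ}. So some Borel subset of $\cX(u)\cap B_{5/8}$, on which $W(\cdot,0^+)=w_*$ is constant and $H$ is uniformly bounded, has dimension greater than $N-3$. Frostman's lemma gives $s>N-3$ and a probability measure $\nu$, with compact support $K$ in this subset, such that $\nu(B_r(x))\le Cr^s$ for all balls. We show that \eqref{decay} holds $\nu$-almost everywhere, which is a contradiction.

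Let $b\ge20$ be an integer, to be chosen. Let $\mathcal Q_n$ be the family of half-open $b$-adic cubes of side $b^{-n}$ with positive $\nu$-measure. Put
\[
t_n=2\sqrt N\,b^{-n},\qquad e_n(x)=W(x,20t_n)-w_* .
\]
On $K$ we have $0\le e_{n+1}\le W(\cdot,t_n)-w_*$ and $\osc(\cdot,t_n)\le e_n-e_{n+1}$.

We call $Q\in\mathcal Q_n$ \emph{flat} if the $b^{-n-1}$-neighborhood of some affine $(N-3)$-plane carries a fraction at least $1-b^{-3}$ of $\nu(Q)$. For a large $n_0$, let $m_n(x)$ be the number of non-flat cubes of generations $n_0,\dots,n-1$ containing $x$. Note that $m_{n+1}$ is constant on each cube of $\mathcal Q_n$.

\emph{Step 1: the mean energy drops in non-flat cubes.} Let $Q\in\mathcal Q_n$ be non-flat, with $n\ge n_0$. Consider the points of $K\cap Q$ where $\osc(\cdot,t_n)$ is at most $b^3$ times its $\nu$-average over $Q$. By Markov's inequality they carry a fraction at least $1-b^{-3}$ of $\nu(Q)$. As $Q$ is not flat, we can choose among them $N-1$ points that are $b^{-n-1}$-independent. We apply Lemma \ref{lem:span} with these points and integrate over $x\in Q$:
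\[
\int_Qe_{n+1}\,d\nu\le C_b\int_Q(e_n-e_{n+1})\,d\nu .
\]
Thus $\int_Qe_{n+1}d\nu\le\vartheta\int_Qe_nd\nu$, with $\vartheta=C_b/(1+C_b)<1$. On flat cubes we use $e_{n+1}\le e_n$. It follows that $\int\vartheta^{-m_n}e_n\,d\nu$ is non-increasing in $n$. Hence $\sum_nn^{-2}\vartheta^{-m_n}e_n<\infty$ almost everywhere, and for $\nu$-a.e.\ $x$
\begin{equation}\label{s1}
e_n(x)\le n^2\vartheta^{m_n(x)}\quad\text{for all large }n .
\end{equation}

\emph{Step 2: a positive proportion of the cubes is non-flat.} If $Q$ is flat, at most $C(N)b^{N-3}$ of its children carry all of its mass except a fraction $b^{-3}$. By the Cauchy--Schwarz inequality, the sum of $\nu(Q')^{1/2}$ over the children $Q'$ is then at most $C_Nb^{(N-3)/2}\nu(Q)^{1/2}$, for some $C_N\ge1$. For any $Q$, this sum is at most $b^{N/2}\nu(Q)^{1/2}$. By induction,
\[
\sum_{Q\in\mathcal Q_n}b^{-3m_n/2}\,\nu(Q)^{1/2}\le C\big(C_Nb^{(N-3)/2}\big)^n .
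\]
Let $\tau=(s-N+3)/6$, and fix $b$ so that $b^\tau\ge C_N$. Since $\nu(Q)^{1/2}\le Cb^{-sn/2}$, we obtain
\[
\int b^{-3m_n/2}\,d\nu\le C\big(C_Nb^{-3\tau}\big)^n\le Cb^{-2\tau n}.
\]
So $\sum_nb^{\tau n-3m_n/2}<\infty$ almost everywhere. Therefore, for $\nu$-a.e.\ $x$, we have $m_n(x)\ge2\tau n/3$ for all large $n$.

Combining this with \eqref{s1}, $e_n(x)$ decays exponentially in $n$ for $\nu$-a.e.\ $x$. This is \eqref{decay}, and the proof is complete.
\end{proof}

\end{document}
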